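\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{parskip}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\title{Local envelopes and concentration inequalities\\
for unbounded empirical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove concentration inequalities for the supremum of an empirical process
whose functions satisfy a Bernstein condition and need not be bounded. In this
setting, van de Geer and Lederer obtained a deviation inequality with an entropy
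bound as shift. We replace the entropy bound by the expectation, bound both
tails, and obtain a sub-Gaussian term governed by the maximal variance, without
the factor $\log n$ of Adamczak's inequality. One additive term, logarithmic in
the number of generalized brackets, remains, and we show that it is necessary.
The results follow from a Bennett inequality for unbounded summands. In the
bounded case, our argument shows that Bousquet's inequality holds, with the same
constants, for independent variables that are not identically distributed.
\end{abstract}

\section{Introduction}

We study the supremum $Z$ of an empirical process indexed by a class of
unbounded functions. Suppose the class satisfies a Bernstein condition with
constant $K$ and is covered by $\tilde N_0$ generalized brackets.
\citet{vdGL} bound the deviations of $Z$ above a sum of entropies with
bracketing. We show that under the same conditions $Z$ concentrates around its
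expectation. With probability at least $1-\e^{-t}$,
$$Z\le \EE Z+9\sqrt t+\frac{32K(t+\log\tilde N_0)}{\sqrt n},$$
and a similar bound holds from below. A finer version has the sub-Gaussian term
$\sqrt{2vt}$, where $v$ is the maximal variance plus a correction whose order
cannot be improved.

We furthermore prove a Bennett inequality for suprema of sums of independent
random variables, from which these results are derived. Large values of the
summands enter it through one quantity, which we call the excess variance. It is
computed on each cell of a partition of the index set, and the number of cells
appears only through its logarithm, as a shift. For summands bounded from above,
we obtain the inequality of \citet{Bousquet02} without the assumption of
identical distributions. This improves the upper tail bound of
\citet{KleinRio}.

Section \ref{sec:envelopes} defines the excess variance and relates it to
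Bernstein's condition. The Bennett inequalities are stated in Section
\ref{sec:bennett}. In Section \ref{sec:empirical} we turn to the empirical
process, compare with earlier work, and give examples on sharpness. Short
arguments accompany their statements, and the longer ones are collected in
Sections \ref{sec:proofs} and \ref{sec:last}.

\section{Local envelopes}\label{sec:envelopes}

Let $X_1,\dots,X_n$ be independent and let $\Theta$ be a countable set. For each
$i$ and each $\theta\in\Theta$, let $\xi_{i,\theta}$ be a real-valued measurable
function of $X_i$ with mean zero. Write
$$Z:=\sup_{\theta\in\Theta}\sum_{i=1}^n\xi_{i,\theta},\qquad
\sigma^2:=\sup_{\theta\in\Theta}\sum_{i=1}^n\EE\xi_{i,\theta}^2 .$$

\begin{definition}
Let $\Theta_1,\dots,\Theta_N$ be a partition of $\Theta$ into non-empty cells.
The local envelopes are
$$\Gamma_{i,j}:=\sup_{\theta\in\Theta_j}|\xi_{i,\theta}| .$$
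For $\kappa\ge0$ and $\beta>0$, the excess variance is
$$V(\kappa,\beta):=\max_{1\le j\le N}\sum_{i=1}^n
\EE\Bigl[(\Gamma_{i,j}^2-\kappa^2)_+\,\e^{\beta\Gamma_{i,j}}\Bigr].$$
\end{definition}

The excess variance vanishes when the summands are bounded by $\kappa$ in
absolute value. Under a Bernstein condition it decays exponentially in $\kappa$.

\begin{lemma}\label{lem:excess}
Suppose that for some positive constants $M$ and $\Sigma$,
$$\max_j\sum_{i=1}^n\EE\Gamma_{i,j}^m\le\frac{m!}2M^{m-2}\Sigma^2,
\qquad m=2,3,\dots .$$
Let $\beta:=1/(4M)$. Then $V(0,\beta)\le(4/3)^3\Sigma^2$, and
$V(\ell/\beta,\beta)\le8\e^{-\ell}\Sigma^2$ for all $\ell\ge0$.
\end{lemma}

\textbf{Proof of Lemma \ref{lem:excess}.}
For $0<\gamma<1/M$, expanding the exponential gives
$$\sum_{i=1}^n\EE\bigl[\Gamma_{i,j}^2\e^{\gamma\Gamma_{i,j}}\bigr]
\le\Sigma^2\sum_{m\ge0}\binom{m+2}2(\gamma M)^m=\frac{\Sigma^2}{(1-\gamma M)^3}.$$
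The choice $\gamma=\beta$ proves the first bound. For the second, take
$\gamma=2\beta$ and use $(y^2-\kappa^2)_+\le y^2\e^{\beta(y-\kappa)}$ for
$y\ge0$. \qed

We shall pass from Laplace transforms to probabilities, and from there to the
Bernstein-Orlicz norm of \citet{vdGL}. The latter is the Orlicz norm
$\|\cdot\|_{\Psi_L}$ for
$$\Psi_L(z):=\exp\Bigl[\bigl(\sqrt{1+2Lz}-1\bigr)^2/L^2\Bigr]-1 .$$
Part (i) of the next lemma is in \citet[Section 2.4]{BLM}, and part (ii) is
Lemma 2 of \citet{vdGL}.

\begin{lemma}\label{lem:tails}
Let $Y$ be a real random variable.

(i) If $\log\EE\e^{\lambda Y}\le v\lambda^2/(2(1-c\lambda))$ for
$0<\lambda<1/c$, then $\PP(Y>\sqrt{2vt}+ct)\le\e^{-t}$ for all $t>0$.

(ii) If $\PP(|Y|>\tau[\sqrt t+Lt/2])\le2\e^{-t}$ for all $t>0$, then
$\|Y\|_{\Psi_{\sqrt3L}}\le\sqrt3\tau$.
\end{lemma}

\section{Bennett's inequality for suprema}\label{sec:bennett}

Define
$$B_\kappa(\lambda):=\frac{\e^{\kappa\lambda}-1-\kappa\lambda}{\kappa^2},
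\qquad B_0(\lambda):=\frac{\lambda^2}2 .$$
Then $B_\kappa(\lambda)\le\lambda^2/(2(1-\kappa\lambda/3))$ for
$0\le\kappa\lambda<3$. In the two theorems below, the probability bounds
therefore follow from the bounds on the Laplace transform by Lemma
\ref{lem:tails}(i).

We begin with summands that are bounded from above.

\begin{theorem}\label{thm:bounded}
Suppose that $\sigma^2<\infty$ and that, for some $\kappa>0$, one has
$\xi_{i,\theta}\le\kappa$ for all $i$ and $\theta$. Let
$v:=\sigma^2+2\kappa\EE Z$. Then
$$\log\EE\e^{\lambda(Z-\EE Z)}\le vB_\kappa(\lambda),\qquad\lambda\ge0 .$$
Hence $\PP(Z>\EE Z+\sqrt{2vt}+\kappa t/3)\le\e^{-t}$ for all $t>0$.
\end{theorem}

Bounds of this form go back to \citet{Talagrand}, with explicit constants due to
\citet{Massart}. \citet{Bousquet02,Bousquet03} proved Theorem \ref{thm:bounded}
for identically distributed summands. For general summands, his argument requires
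$\sum_i\sup_\theta\EE\xi_{i,\theta}^2$ in place of $\sigma^2$.
\citet{KleinRio} reached the variance factor $v$ for non-identically distributed
summands with $|\xi_{i,\theta}|\le\kappa$, but not the function $B_\kappa$, and
they point out that their result is suboptimal for large deviations. Their bound
for $\PP(Z\ge\EE Z+x)$ is $\exp[-x^2/(2v+3\kappa x)]$ in Bernstein form. Theorem
\ref{thm:bounded} replaces $3\kappa x$ by $2\kappa x/3$. The function $B_\kappa$
is optimal already for a single $\theta$, by the Poisson limit theorem.

We now drop boundedness. The level $\kappa$ becomes a free parameter.

\begin{theorem}\label{thm:unbounded}
Let $\kappa\ge0$ and $\beta>0$ be such that $V(\kappa,\beta)<\infty$. Define
$$h:=\frac{\log N}\beta,\qquad
v:=\sigma^2+2\kappa(\EE Z+h)+V(\kappa,\beta),\qquad v_-:=v+4\kappa h .$$
Then
\begin{align}
\log\EE\e^{\lambda(Z-\EE Z-h)}&\le vB_\kappa(\lambda),
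&&0\le\lambda\le\beta,\label{eq:upper}\\
\log\EE\e^{\lambda(\EE Z-3h-Z)}&\le\frac{v_-\lambda^2}{2(1-4\kappa\lambda)},
&&0\le\lambda\le\beta/3,\quad 4\kappa\lambda<1 .\label{eq:lower}
\end{align}
Hence, for all $t>0$,
\begin{align*}
\PP\Bigl(Z>\EE Z+h+\sqrt{2vt}+\max\{\kappa/3,1/\beta\}\,t\Bigr)&\le\e^{-t},\\
\PP\Bigl(Z<\EE Z-3h-\sqrt{2v_-t}-\max\{4\kappa,3/\beta\}\,t\Bigr)&\le\e^{-t}.
\end{align*}
\end{theorem}

For $N=1$ and $\kappa=0$, the variance factor is essentially the variance of the
envelope. Inequalities of that kind are known, see for example \citet{BvdG}.
Increasing $\kappa$ exchanges the variance of the envelope for $\sigma^2$, and
increasing $N$ exchanges the global envelope for local ones. The constants in
(\ref{eq:lower}) are not optimized, and for bounded summands the lower tail bound
of \citet{KleinRio} is better.

\begin{remark}\label{rem:adamczak}
Theorem \ref{thm:unbounded} contains the sub-exponential case of Theorem 4 in
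\citet{Adamczak}. Take $N=1$, and let $b$ be the Orlicz norm of
$\max_i\Gamma_{i,1}$ for the function $\e^z-1$. Put $\kappa:=b\log4$ and
$\beta:=1/(2b)$. For $y\ge\kappa$ we have
$\PP(\max_i\Gamma_{i,1}>y)\le2\e^{-y/b}\le1/2$. By independence,
$\sum_i\PP(\Gamma_{i,1}>y)\le4\e^{-y/b}$ for such $y$, so that
$$V(\kappa,\beta)\le4\int_0^\infty(2y+\beta y^2)\e^{-\beta y}\,dy=64b^2 .$$
Thus both tails are bounded around $\EE Z$, with variance factor at most
$\sigma^2+3b\,\EE Z+64b^2$ and a linear term of order $bt$. The next section
uses a level $\kappa$ that can be much smaller than $b$.
\end{remark}

\section{Application to empirical processes}\label{sec:empirical}

Let $\G$ be a countable class of measurable real-valued functions on the space
in which $X_1,\dots,X_n$ take their values. Write
$$Pg:=\frac1n\sum_{i=1}^n\EE g(X_i),\qquad
\nu_n(g):=\frac1{\sqrt n}\sum_{i=1}^n\bigl(g(X_i)-\EE g(X_i)\bigr).$$
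In this section,
$$Z:=\sup_{g\in\G}|\nu_n(g)|,\qquad\sigma^2:=\sup_{g\in\G}\Var\nu_n(g).$$
We work under the Bernstein condition
\begin{equation}\label{eq:bernstein}
\sup_{g\in\G}P|g|^m\le\frac{m!}2K^{m-2},\qquad m=2,3,\dots ,
\end{equation}
which implies $\sigma^2\le1$.

\begin{definition}[\citealp{vdGL}]
A generalized bracket is a pair of functions $g^L\le g^U$ with
$$P(g^U-g^L)^m\le\frac{m!}2(2K)^{m-2},\qquad m=2,3,\dots .$$
It covers $g$ if $g^L\le g\le g^U$. The smallest number of generalized brackets
needed to cover $\G$ is denoted by $\tilde N_0$.
\end{definition}

For $s\ge1$, let $\tilde N_s$ be the smallest number of brackets with
$P(g^U-g^L)^2\le2^{-2s}$ needed to cover $\G$. Put
$\tilde H_s:=\log(1+\tilde N_s)$ for $s\ge0$. We first recall Theorems 7 and 8
of \citet{vdGL}, the latter in the form reached at the end of its proof.

\begin{theorem}[\citealp{vdGL}]\label{thm:vdgl}
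Assume (\ref{eq:bernstein}) with $K\ge1$, and let
$$\bar{\mathbf E}:=\min_{S\ge0}\Bigl\{2^{-S}\sqrt n
+14\sum_{s=0}^S2^{-s}\sqrt{6\tilde H_s}+\frac{36K\tilde H_0}{\sqrt n}\Bigr\}.$$
Then $\EE Z\le\bar{\mathbf E}$, and for all $t>0$,
$$\PP\Bigl(Z\ge\bar{\mathbf E}+24\sqrt6\,(1+\sqrt t)
+\frac{36K(1+t)}{\sqrt n}\Bigr)\le2\e^{-t}.$$
\end{theorem}

Our main result follows. It involves no brackets other than the generalized ones.

\begin{theorem}\label{thm:main}
Assume (\ref{eq:bernstein}) with $K>0$, and suppose $\tilde N_0<\infty$. Define
$$k:=\frac{32K}{\sqrt n},\qquad h:=k\log\tilde N_0 .$$

(a) For all $t>0$,
$$\PP\bigl(Z>\EE Z+h+9\sqrt t+kt\bigr)\le\e^{-t},\qquad
\PP\bigl(Z<\EE Z-3h-9\sqrt t-3kt\bigr)\le\e^{-t}.$$
Moreover,
$$\bigl\|\bigl(|Z-\EE Z|-3h\bigr)_+\bigr\|_{\Psi_{2k/\sqrt3}}\le9\sqrt3 .$$

(b) For $\ell\ge3$, let
$$v_\ell:=\sigma^2+2k\ell(\EE Z+h)+128\e^{-\ell}.$$
Then for all $t>0$,
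\begin{align*}
\PP\Bigl(Z>\EE Z+h+\sqrt{2v_\ell t}+k\ell t/3\Bigr)&\le\e^{-t},\\
\PP\Bigl(Z<\EE Z-3h-\sqrt{2(v_\ell+4k\ell h)t}-4k\ell t\Bigr)&\le\e^{-t}.
\end{align*}

(c) For all $\epsilon>0$, $0<\delta\le1$ and $t>0$,
$$\PP\Bigl(Z>(1+\epsilon)(\EE Z+h)+\sqrt{2(\sigma^2+\delta)t}
+\Bigl[\frac13+\frac1\epsilon\Bigr]\log\Bigl(\frac{128}\delta\Bigr)kt\Bigr)
\le\e^{-t}.$$
\end{theorem}

The numbers $9$, $32$ and $128$ are not optimized. The leading term in (b) is
optimal. Indeed, if $K$, $\tilde N_0$ and $\EE Z$ stay bounded as $n\to\infty$,
the choice $\ell=\log n$ gives the threshold $\EE Z+\sigma\sqrt{2t}+o(1)$ for
fixed $t$, which is that of Gaussian concentration.

The closest result with the expectation as shift is that of \citet{Adamczak}.
Its linear term is $t$ times the sub-exponential norm of
$n^{-1/2}\max_i\sup_g|g(X_i)|$. Under our conditions this norm can be of order
$K\log(n\tilde N_0)/\sqrt n$. For fixed $\epsilon$ and $\delta$, part (c) thus
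replaces
$$\frac{Kt\log(n\tilde N_0)}{\sqrt n}\qquad\text{by}\qquad
\frac{K(t+\log\tilde N_0)}{\sqrt n}.$$
Theorem \ref{thm:vdgl} also avoids these logarithms, but it gives up both
$\EE Z$ and $\sigma^2$. Theorem \ref{thm:main} keeps all three features. Adamczak
shows by an example that one cannot take $\delta=0$ with a linear term of order
$Kt/\sqrt n$.

\citet{KC} give a variant of Adamczak's inequality in a generalized
Bernstein-Orlicz norm. \citet[Remark 3.11]{WuYang} avoid the factor $\log n$ for
i.i.d.\ data, by truncating and controlling the remainder through a single scalar
variable. Our proof does not truncate the functions, so no remainder has to be
added to the shift. Envelopes with only polynomial moments are treated by
\citet{LvdG} and by \citet{Marchina}. The latter obtains, for i.i.d.\ data, the
optimal constant for moderate deviations, with a variance factor that also
involves the tail of the envelope. Tails heavier than exponential are outside the
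scope of our results.

\begin{remark}
Theorem \ref{thm:main} also improves each constant in the probability bound of
Theorem \ref{thm:vdgl}. Let $Z_j$ be the supremum over the functions in the
$j$th generalized bracket. Part (a), applied to each $Z_j$, and the union bound
give
$$Z\le\max_j\EE Z_j+9\sqrt{t+\log\tilde N_0}+k(t+\log\tilde N_0)$$
with probability at least $1-\e^{-t}$. Now bound $\EE Z_j$ by Theorem
\ref{thm:vdgl}, in which $\tilde H_0$ becomes $\log2$. The right-hand side is
then at most $\bar{\mathbf E}+29+9\sqrt t+(25+32t)K/\sqrt n$.

The gain from replacing $\bar{\mathbf E}$ by $\EE Z$ is not limited to constants.
In a classical example, each $X_i$ is a sequence of independent standard normal
variables, and $g_j(x):=c\,x_j/\sqrt{\log(1+j)}$ for $j\ge1$ and a small $c>0$.
Here $K=\tilde N_0=1$ and $\EE Z$ does not depend on $n$. On the other hand
$\tilde H_s$ is at least of order $4^s$, so $\bar{\mathbf E}$ is at least of order
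$\log n$.
\end{remark}

Two features distinguish part (b) from the bounded case: the shift $h$, and the
factor $\ell$ in the variance. The following examples show that both are needed.
In both, the $X_i$ are i.i.d., and $U$ is the number of indices $i$ with
$X_i\ne0$.

\begin{example}
Fix $C\ge1$ and put $q:=1/(8C)$. Let $X_i$ take each of the values $1,\dots,p$
with probability $q/(np)$, and the value $0$ otherwise. Let $\G$ consist of the
functions $g_j(x):=\ind\{x=j\}\log p$ for $j=1,\dots,p$. Since
$(\log p)^m\le m!\,p$, condition (\ref{eq:bernstein}) holds with $K=1$. Clearly
$\tilde N_0\le p$.

We have $\sqrt nZ\le(U+q)\log p$, so $\sqrt n\,\EE Z\le2q\log p$. The event
$\{U\ge1\}$ has probability at least $q/2$, and on it
$\sqrt nZ\ge(1-q)\log p$. Therefore
$$\PP\Bigl(Z\ge C\,\EE Z+\frac{\log p}{2\sqrt n}\Bigr)\ge\frac1{16C}.$$
Letting $p\to\infty$, we see that the factor $\log\tilde N_0$ in $h$ cannot be
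replaced by one of smaller order. This remains so if $\EE Z$ is multiplied by an
arbitrary constant.
\end{example}

\begin{example}
Fix $a\ge4$ and put $q:=\e^{-a}/2$. Let $X_i$ take each of the values
$1,\dots,n^3$ with probability $q/n^3$, and the value $0$ otherwise. Let $\G$
consist of the functions $a\ind_A$, where $A\subset\{1,\dots,n^3\}$ and
$|A|\le n$. Since $a^mq\le m!/2$, we may take $K=1$, and the single generalized
bracket $[0,a\ind\{x\ne0\}]$ covers $\G$.

Choosing for $A$ the set of observed non-zero values shows that
$|\sqrt nZ-aU|\le a/n$. As $n\to\infty$, it follows that $\sigma^2\to0$, that
$\EE Z/\sqrt n\to z:=aq$, and that $Z-\EE Z$ is asymptotically normal with
variance $(1-q)az$. This variance is of order $z\log(1/z)$, uniformly in $a$.
With $\ell=\log(2/z)$, part (b) gives
$$v_\ell\to64z\log(2\e/z),$$
which is of the same order. In particular, no variance factor
$C(\sigma^2+K\EE Z/\sqrt n)$ with a universal constant $C$ is possible, even when
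$\tilde N_0=1$.
\end{example}

\section{Proofs for Section \ref{sec:bennett}}\label{sec:proofs}

We use the entropy method of \citet{Ledoux} and follow the scheme of
\citet{Bousquet02,Bousquet03}. The case $y\le1$ of Lemma \ref{lem:pointwise} and
the solution of the differential inequality (\ref{eq:ode}) are Bousquet's. As in
\citet{KleinRio}, variances are evaluated at the maximizer for the full sample.
The soft maximum is a standard smoothing device, see for example \citet{CCK}. The
new steps are Lemmas \ref{lem:variance} and \ref{lem:transfer}, and the case
$y>1$ of Lemma \ref{lem:pointwise}.

\subsection{The soft maximum}

We may assume that $\Theta$ is finite. Indeed, $\EE Z<\infty$ in both theorems,
and passing to a subset of $\Theta$ does not increase $\sigma^2$, $N$ or
$V(\kappa,\beta)$. The general case then follows by monotone convergence and
Fatou's lemma. The case $\kappa=0$ follows by letting $\kappa\downarrow0$. After
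rescaling, we may thus assume $\kappa=1$. Write
$$\rho(y):=(y^2-1)_+,\qquad V:=V(1,\beta),\qquad \phi(x):=x\e^x-\e^x+1 .$$

Let $Z_j:=\max_{\theta\in\Theta_j}\sum_i\xi_{i,\theta}$, and let $\theta_j$ be
the first maximizer in a fixed ordering. For $\alpha>0$, define
$$F:=\frac1\alpha\log\sum_{j=1}^N\e^{\alpha Z_j},\qquad
w_j:=\e^{\alpha(Z_j-F)} .$$
The weights $w_j$ sum to one, and
\begin{equation}\label{eq:soft}
Z\le F\le Z+\alpha^{-1}\log N .
\end{equation}
For Theorem \ref{thm:bounded} we take $N=1$, so that $F=Z$ is square integrable
and bounded from above. For Theorem \ref{thm:unbounded}, we have
$|F|\le\alpha^{-1}\log N+\sum_i\max_j\Gamma_{i,j}$, so that
$\EE[F^2\e^{\beta|F|}]<\infty$. These bounds justify the differentiations below.

Let $F_i$, $Z_{i,j}$ and $w_{i,j}$ be defined like $F$, $Z_j$ and $w_j$, but with
the $i$th summand left out. They do not depend on $X_i$. Write $\EE_i$ for
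integration over $X_i$ with the other variables fixed, and put
$$d_i:=F-F_i,\qquad d_{i,j}:=Z_j-Z_{i,j}.$$
Then $|d_{i,j}|\le\Gamma_{i,j}$. Evaluating $Z_j$ at a maximizer for $Z_{i,j}$
shows that $\EE_id_{i,j}\ge0$. By Jensen's inequality,
\begin{equation}\label{eq:d}
d_i=\frac1\alpha\log\sum_jw_{i,j}\e^{\alpha d_{i,j}}\ge\sum_jw_{i,j}d_{i,j},
\qquad\text{and hence}\qquad\EE_id_i\ge0 .
\end{equation}

Let $\sigma_{i,\theta}^2:=\EE\xi_{i,\theta}^2$ and
$T_{i,j}:=\EE[\rho(\Gamma_{i,j})\e^{\beta\Gamma_{i,j}}]$. We need the random
averages
$$u_i:=\sum_jw_j\xi_{i,\theta_j},\qquad
s_i:=\sum_jw_j\sigma^2_{i,\theta_j},\qquad r_i:=\sum_jw_jT_{i,j}.$$
As the weights and the maximizers do not depend on $i$,
\begin{equation}\label{eq:sums}
\sum_iu_i=\sum_jw_jZ_j\le F,\qquad\sum_is_i\le\sigma^2,\qquad\sum_ir_i\le V .
\end{equation}

Finally, let $\Ent(Y):=\EE[Y\log Y]-\EE Y\log\EE Y$. The modified logarithmic
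Sobolev inequality \citep[Theorem 6.6]{BLM} states that for real $\lambda$,
\begin{equation}\label{eq:lsi}
\Ent(\e^{\lambda F})\le\sum_{i=1}^n
\EE\bigl[\e^{\lambda F_i}\,\EE_i\phi(\lambda d_i)\bigr].
\end{equation}

\subsection{Three technical lemmas}

The first lemma replaces the assumption of identical distributions. It bounds a
quantity that does not depend on $X_i$ by one that does, for every value of
$X_i$.

\begin{lemma}\label{lem:variance}
Let
$$a_i:=s_i+2(u_i-d_i),\qquad b_i:=\EE_i\bigl[d_i^2-2d_i-\rho(d_i)\bigr].$$
Then $(b_i)_+\le a_i$. Under the conditions of Theorem \ref{thm:bounded}, the
same holds when the term $\rho(d_i)$ is omitted from $b_i$.
\end{lemma}

\textbf{Proof of Lemma \ref{lem:variance}.}
Fix $X_1,\dots,X_n$. Suppose that the $i$th summand $(\xi_{i,\theta})_\theta$ is
replaced by a vector $x=(x_\theta)_\theta$, and let $F(x)$ be the resulting soft
maximum. The $j$th maximum is then at least
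$Z_j+x_{\theta_j}-\xi_{i,\theta_j}$. By Jensen's inequality with the weights
$w_j$,
\begin{equation}\label{eq:subgradient}
F(x)\ge F-u_i+\sum_jw_jx_{\theta_j}.
\end{equation}
The choice $x=0$ shows that $\eta:=u_i-d_i\ge0$. In particular $a_i\ge0$.

Next let $\xi'$ be an independent copy of $(\xi_{i,\theta})_\theta$, with
expectation denoted by $\EE'$. Put
$$D:=F(\xi')-F_i,\qquad G:=\sum_jw_j\xi'_{\theta_j}.$$
The law of $D$ is that of $d_i$ under $\EE_i$, so $\EE'D\ge0$. Also $\EE'G=0$ and
$\EE'G^2\le s_i$, and (\ref{eq:subgradient}) gives $G-D\le\eta$. By convexity of
$y\mapsto(1-y)_+^2$,
$$(1-D)_+^2\le(1-G)_+^2+2(1-D)_+(G-D)\le(1-G)^2+2\eta(1-D)_+ .$$
Take expectations, and insert the identities
$$(1-D)_+=1-D+(D-1)_+,\qquad(1-D)_+^2=(1-D)^2-(D-1)_+^2 .$$
Using $\EE'D\ge0$, we find
\begin{equation}\label{eq:key}
\EE'[D^2-2D]\le s_i+2\eta+\EE'\bigl[(D-1)_+(D-1+2\eta)\bigr].
\end{equation}

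Under the conditions of Theorem \ref{thm:bounded} we have
$D\le\max_\theta\xi'_\theta\le1$, and the last term vanishes. In general, if
$\eta\le1$, the last term is at most $\EE'\rho(D)$, and so $b_i\le a_i$. If
$\eta>1$, we have directly $b_i\le\EE'\min\{D^2,1\}\le1\le a_i$. \qed

The second lemma controls the large values of $d_i$ through the local envelopes.

\begin{lemma}\label{lem:transfer}
Let $\alpha\le\beta$ and $\alpha-\beta\le\lambda\le\alpha$. Then
$$\e^{\lambda F_i}\,\EE_i\bigl[\rho(d_i)\e^{(\beta-\alpha+\lambda)|d_i|}\bigr]
\le\EE_i\bigl[\e^{\lambda F}r_i\bigr].$$
\end{lemma}

\textbf{Proof of Lemma \ref{lem:transfer}.}
We have
$$\e^{\lambda F}w_j=\e^{\lambda F_i}w_{i,j}
\exp\bigl[\alpha d_{i,j}-(\alpha-\lambda)d_i\bigr].$$
By Jensen's inequality and $\EE_id_{i,j}\ge0$,
$$\EE_i[\e^{\lambda F}w_j]
\ge\e^{\lambda F_i}w_{i,j}\,\e^{-(\alpha-\lambda)\EE_id_i}
\ge\frac{\e^{\lambda F_i}w_{i,j}}{\EE_i\e^{(\alpha-\lambda)|d_i|}} .$$
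Multiplying by $T_{i,j}$ and summing over $j$ gives
\begin{equation}\label{eq:weights}
\e^{\lambda F_i}\sum_jw_{i,j}T_{i,j}
\le\EE_i[\e^{\lambda F}r_i]\;\EE_i\e^{(\alpha-\lambda)|d_i|}.
\end{equation}

From (\ref{eq:d}), Jensen's inequality and $\alpha\le\beta$, we obtain
$\e^{\beta|d_i|}\le\sum_jw_{i,j}\e^{\beta\Gamma_{i,j}}$. For $y\ge0$, the
quantity $\rho(y)\e^{\beta y}$ is a non-decreasing convex function of
$\e^{\beta y}$, because its derivative with respect to $\e^{\beta y}$ is
$\rho(y)+\rho'(y)/\beta$. It follows that
$$\sum_jw_{i,j}T_{i,j}\ge\EE_i\bigl[\rho(d_i)\e^{\beta|d_i|}\bigr]
\ge\EE_i\bigl[\rho(d_i)\e^{(\beta-\alpha+\lambda)|d_i|}\bigr]\;
\EE_i\e^{(\alpha-\lambda)|d_i|}.$$
The last step holds because two non-decreasing functions of $|d_i|$ are
non-negatively correlated. Combine this with (\ref{eq:weights}). \qed

The third lemma is an inequality for real numbers.

\begin{lemma}\label{lem:pointwise}
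Let $\lambda>0$ and $A:=\phi(\lambda)/(2\e^\lambda-1)$. For all real $y$,
$$\phi(\lambda y)\le A\Bigl[2y\e^{\lambda y}+y^2-2y
+(\e^{\lambda y}-1)(y^2-1)\ind\{y>1\}\Bigr].$$
\end{lemma}

\textbf{Proof of Lemma \ref{lem:pointwise}.}
Denote the expression in square brackets by $J(y)$. There is equality at $y=0$
and at $y=1$.

Let $I(x):=\int_0^1\e^{sx}ds$, so that $\phi(x)=x^2I'(x)$. For $y\le1$ and
$y\ne0$,
$$\frac{J(y)}{\phi(\lambda y)}=\frac{1+2\lambda I(\lambda y)}{\lambda^2I'(\lambda y)}.$$
This ratio is non-increasing in $y$, since $I$ is increasing, convex and
log-convex. It is therefore at least its value $1/A$ at $y=1$.

For $y>1$ we compare derivatives. The derivative of $\phi(\lambda y)$ is
$\lambda^2y\e^{\lambda y}$, and
$$J'(y)=\e^{\lambda y}\bigl[2(1+\lambda)y+2(1-\e^{-\lambda y})+\lambda(y^2-1)\bigr].$$
The last two terms in the bracket add up to at least
$$2(1-\e^{-\lambda})+2\lambda(y-1)\ge2(1-\e^{-\lambda})y .$$
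With $c:=2-\e^{-\lambda}$, we thus have $J'(y)\ge2(\lambda+c)y\e^{\lambda y}$. The
inequality $\e^{-\lambda}\ge(2-\lambda)/(2+\lambda)$ gives
$$A=\frac{\lambda-1+\e^{-\lambda}}c\ge\frac{\lambda^2}{c(2+\lambda)}.$$
Since $c\le2$, we have $2(\lambda+c)\ge c(2+\lambda)$. Hence
$AJ'(y)\ge\lambda^2y\e^{\lambda y}$. \qed

\subsection{Proof of Theorems \ref{thm:bounded} and \ref{thm:unbounded}}

Write $W:=\sigma^2+V$.

\textbf{Proof of (\ref{eq:upper}).}
Take $\alpha=\beta$ and $0<\lambda\le\beta$. By Lemma \ref{lem:pointwise},
$$\EE_i\phi(\lambda d_i)\le A\Bigl(2\EE_i[d_i\e^{\lambda d_i}]+b_i
+\EE_i\bigl[\rho(d_i)\e^{\lambda|d_i|}\bigr]\Bigr).$$
We multiply by $\e^{\lambda F_i}$ and treat the three terms in turn. The first
becomes $2\EE_i[\e^{\lambda F}d_i]$. For the second, $\EE_id_i\ge0$ implies
$\e^{\lambda F_i}\le\EE_i\e^{\lambda F}$. Since $b_i$ does not depend on $X_i$,
Lemma \ref{lem:variance} gives
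$$\e^{\lambda F_i}b_i\le\EE_i\bigl[\e^{\lambda F}(b_i)_+\bigr]
\le\EE_i\bigl[\e^{\lambda F}a_i\bigr].$$
The third is at most $\EE_i[\e^{\lambda F}r_i]$, by Lemma \ref{lem:transfer}. As
$2d_i+a_i=2u_i+s_i$, we arrive at
$$\e^{\lambda F_i}\EE_i\phi(\lambda d_i)
\le A\,\EE_i\bigl[\e^{\lambda F}(2u_i+s_i+r_i)\bigr].$$
By (\ref{eq:lsi}) and (\ref{eq:sums}), the function
$\Lambda(\lambda):=\log\EE\e^{\lambda F}$ therefore satisfies
\begin{equation}\label{eq:ode}
\lambda\Lambda'-\Lambda\le\frac{\phi(\lambda)}{2\e^\lambda-1}\,(2\Lambda'+W).
\end{equation}

Let $\zeta(\lambda):=2(\e^\lambda-1)-\lambda=\lambda+2B_1(\lambda)$. Then
$\zeta'=2\e^\lambda-1$ and $\lambda\zeta'-\zeta=2\phi$. Multiplying
(\ref{eq:ode}) by $\zeta'$ gives $\zeta\Lambda'-\zeta'\Lambda\le W\phi$, that is,
$$\Bigl(\frac{\Lambda+W\lambda/2}\zeta\Bigr)'\le0 .$$
The ratio tends to $\EE F+W/2$ as $\lambda\downarrow0$. Hence
$$\Lambda(\lambda)\le\lambda\EE F+(2\EE F+W)B_1(\lambda).$$
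By (\ref{eq:soft}), $Z\le F$ and $\EE F\le\EE Z+h$. This proves
(\ref{eq:upper}). \qed

\textbf{Proof of Theorem \ref{thm:bounded}.}
Here $F=Z$ and $d_i\le1$, so Lemma \ref{lem:pointwise} gives
$$\EE_i\phi(\lambda d_i)\le
A\bigl(2\EE_i[d_i\e^{\lambda d_i}]+\EE_i[d_i^2-2d_i]\bigr)$$
for every $\lambda>0$. Repeat the preceding argument with the second statement of
Lemma \ref{lem:variance}. Lemma \ref{lem:transfer} is not needed, and we obtain
(\ref{eq:ode}) with $W=\sigma^2$ for all $\lambda>0$. \qed

\textbf{Proof of (\ref{eq:lower}).}
Take $\alpha=\beta/3$, and let $0<\lambda\le\beta/3$ with $\lambda<1/4$. Put
$Q_i:=\EE_i[d_i^2\e^{\lambda|d_i|}]$. Since $\phi(x)\le x^2\e^{|x|}/2$,
$$\EE_i\phi(-\lambda d_i)\le\lambda^2Q_i/2 .$$
To bound $Q_i$, write $y^2=\min\{y^2,1\}+\rho(y)$ and note that
$$\min\{y^2,1\}(\e^{\lambda|y|}-1)\le\lambda y^2\e^{\lambda|y|}.$$
As $\EE_i\min\{d_i^2,1\}=b_i+2\EE_id_i$, this gives
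\begin{equation}\label{eq:Q}
(1-\lambda)Q_i\le b_i+2\EE_id_i+\EE_i\bigl[\rho(d_i)\e^{\lambda|d_i|}\bigr].
\end{equation}

We again treat the three terms in turn. For the first, we use
$1\le\e^{-x}+x$, Lemma \ref{lem:variance}, and
$(b_i)_+\le\EE_i\min\{d_i^2,1\}\le\EE_i|d_i|$. They give
$$b_i\le(b_i)_+\bigl(\EE_i\e^{-\lambda d_i}+\lambda\EE_id_i\bigr)
\le\EE_i[a_i\e^{-\lambda d_i}]+\lambda(\EE_i|d_i|)^2
\le\EE_i[a_i\e^{-\lambda d_i}]+\lambda Q_i .$$
For the second, $y(1-\e^{-\lambda y})\le\lambda y^2\e^{\lambda|y|}$ implies
$$\EE_id_i\le\EE_i[d_i\e^{-\lambda d_i}]+\lambda Q_i .$$
For the third, we apply Lemma \ref{lem:transfer} at $-\lambda$. Since
$\beta-\alpha-\lambda\ge\lambda$, it yields
$$\e^{-\lambda F_i}\EE_i\bigl[\rho(d_i)\e^{\lambda|d_i|}\bigr]
\le\EE_i[\e^{-\lambda F}r_i].$$
Inserting these bounds in (\ref{eq:Q}), we find
$$(1-4\lambda)\e^{-\lambda F_i}Q_i
\le\EE_i\bigl[\e^{-\lambda F}(2u_i+s_i+r_i)\bigr].$$

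Now use (\ref{eq:lsi}), (\ref{eq:sums}), and
$\EE[F\e^{-\lambda F}]\le\EE F\,\EE\e^{-\lambda F}$. We get
$$\Ent(\e^{-\lambda F})\le\frac{\lambda^2(2\EE F+W)}{2(1-4\lambda)}\,
\EE\e^{-\lambda F}.$$
In other words, the derivative of $\lambda^{-1}\log\EE\e^{\lambda(\EE F-F)}$ is
at most $(2\EE F+W)/(2(1-4\lambda))$. That function tends to zero as
$\lambda\downarrow0$, so
$$\log\EE\e^{\lambda(\EE F-F)}\le\frac{\lambda^2(2\EE F+W)}{2(1-4\lambda)}.$$
By (\ref{eq:soft}), $\EE Z-3h-Z\le\EE F-F$ and $2\EE F+W\le v_-$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:last}

Take $\Theta:=\G\times\{-1,1\}$ and
$$\xi_{i,(g,\pm1)}:=\pm\frac{g(X_i)-\EE g(X_i)}{\sqrt n}.$$
The quantities $Z$ and $\sigma^2$ of Section \ref{sec:envelopes} then agree with
those of Section \ref{sec:empirical}. Fix a minimal cover of $\G$ by generalized
brackets $[g_j^L,g_j^U]$. Assign $(g,\pm1)$ to the first bracket that covers $g$.
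This partitions $\Theta$ into $N=\tilde N_0$ cells.

Choose a function $g_j\in\G$ in the $j$th cell, and let
$G_j:=|g_j|+g_j^U-g_j^L$. Every $g$ in that cell satisfies $|g|\le G_j$, so
$$\sqrt n\,\Gamma_{i,j}\le G_j(X_i)+\EE G_j(X_i).$$
By (\ref{eq:bernstein}) and Minkowski's inequality,
$PG_j^m\le2^m\frac{m!}2(2K)^{m-2}$. Hence, for $m\ge2$,
$$\sum_{i=1}^n\EE\Gamma_{i,j}^m\le n^{1-m/2}\,2^mPG_j^m
\le\frac{m!}2\Bigl(\frac{8K}{\sqrt n}\Bigr)^{m-2}\cdot16 .$$
Lemma \ref{lem:excess} thus applies with $\Sigma^2=16$ and $\beta=1/k$. It gives
$$V(0,1/k)\le38,\qquad V(k\ell,1/k)\le128\e^{-\ell}.$$

For (a), apply Theorem \ref{thm:unbounded} with $\kappa=0$. Then
$v=v_-\le39$, and $\sqrt{2v}\le9$. The bound for the Bernstein-Orlicz norm follows
from Lemma \ref{lem:tails}(ii) with $\tau=9$ and $L=2k/3$.

For (b), apply Theorem \ref{thm:unbounded} with $\kappa=k\ell$.

For (c), take $\ell=\log(128/\delta)$ in (b), and use
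$$\sqrt{2v_\ell t}\le\sqrt{2(\sigma^2+\delta)t}+2\sqrt{k\ell(\EE Z+h)t}
\le\sqrt{2(\sigma^2+\delta)t}+\epsilon(\EE Z+h)+\frac{k\ell t}\epsilon .$$
\qed

\end{document}
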